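\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ri}{ri}

\begin{document}

\title{\bf Affine Majorants and a Short Proof of the Equivalence and
Nonequivalence Theorem for Pure and Mixed Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ellis, Haven, and Turkington showed that support and concavity properties
of the microcanonical entropy decide whether the microcanonical and
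canonical ensembles have the same equilibrium macrostates. We give a short,
self-contained proof of their theorem, with any finite number of conserved
quantities and with no smoothness assumption.

To a macrostate and an inverse temperature we attach one affine function.
The macrostate is a canonical equilibrium exactly when this function lies
above the entropy, or equivalently above its concave hull. Full equivalence,
partial equivalence, nonequivalence, and the role of concavity are all read
off from this test. The proof quotes no duality or separation theorem, and it
covers mixed ensembles as well.
\end{abstract}

\noindent
{\it Mathematics Subject Classification.} Primary 60F10, Secondary 82B05.

\section{Introduction}

\subsection{Overview}

Statistical mechanics has two ways of handling a conserved quantity. Fixing
its value gives the microcanonical ensemble, and weighting it exponentially
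gives the canonical ensemble. When interactions have long range, as in models
of two-dimensional turbulence, the two can predict different states. Building
on \cite{EyiSpo,LewPfiSul}, Ellis, Haven, and Turkington \cite{EHT}
determined exactly when this happens. Roughly speaking, the ensembles agree
at those values of the conserved quantities where the microcanonical entropy
$s$ is concave, and have no equilibrium macrostate in common elsewhere. Our
aim is to simplify the proof of this theorem while keeping every part of its
statement.

Several proofs are in the literature. The original one \cite[\S4]{EHT} uses
two lemmas on supporting hyperplanes, followed by separate arguments for the
different cases. Ellis, Touchette, and Turkington \cite{EllTouTur} give brief
calculations for two of the assertions, for one conserved quantity and
differentiable $s$. Touchette \cite{Tou1,Tou2} writes the canonical ensemble
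as a mixture of microcanonical ones and derives a formula linking their rate
functions; his setting is more general than the one treated here. The
shortest argument known to us is that of Bouchet \cite{Bou}, who examines the
case of equality in the duality inequality. It quotes the description of the
concave hull as a double Legendre--Fenchel transform, and it does not
distinguish full from partial equivalence or discuss the existence of an
optimal multiplier.

All of these proofs go through the free energy $\varphi$. They show that
$\varphi$ is the Legendre--Fenchel transform of $s$, relate the two sets of
equilibria to the equation $s(u)=\lan\beta,u\ran-\varphi(\beta)$, and call on
convex analysis to connect that equation with concavity. We replace these
three steps by one observation about affine majorants
[Lem.~\ref{lem:major}], applied to one affine function
[Prop.~\ref{prop:test}]. The free energy is needed only to identify the
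concave hull with the function used in \cite{EHT}.

The gain is one of economy: the earlier proofs are also elementary, and our
ingredients have precedents. That a minimizer of a Lagrangian solves a
constrained problem is Everett's theorem \cite{Eve}. The interpretation of a
multiplier as a support to the value function is classical in nonconvex
programming; see Gould \cite{Gou}. The decomposition \eqref{eqn:union}
appears, with its index set described in various ways, in
\cite{EHT,Tou1,Tou2}. The two standard facts of convex analysis that
\cite{EHT} takes from \cite{Roc} are proved here, in the form needed, by
well-known devices, one of which is Moreau's proximal construction
\cite{Mor}.

\subsection{Equivalence and Nonequivalence of Ensembles}

Let $I$ be the rate function of the model and $\tH$ the vector of conserved
quantities, both defined on a space of macrostates. The microcanonical
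equilibria $\E^u$ minimize $I$ subject to $\tH=u$, and the canonical
equilibria $\E_\beta$ minimize $I+\lan\beta,\tH\ran$. Informally, the theorem
has four parts.
\begin{enumerate}
\item {\bf Decomposition.} Each $\E_\beta$ is a disjoint union of sets $\E^u$
[Thm.~\ref{thm:main}(a)].
\item {\bf Equivalence.} If $s$ has a supporting hyperplane of slope $\beta$
at $u$, then $\E^u\subset\E_\beta$. Equality holds exactly when there is no
other point of contact [Thm.~\ref{thm:main}(b),(c)].
\item {\bf Nonequivalence.} If $s$ has no supporting hyperplane at $u$, then
$\E^u$ meets no $\E_\beta$ [Thm.~\ref{thm:main}(b)].
\item {\bf Concavity.} Boundary points aside, item 2 applies at $u$ if and
only if $s$ is concave at $u$ [Thms.~\ref{thm:main}(d) and
\ref{thm:thermo}].
\end{enumerate}

The idea is to plot each macrostate $x$ as the point $(\tH(x),-I(x))$. Then
$x\in\E_\beta$ means that the hyperplane of slope $\beta$ through this point
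has no plotted point above it. Whether a hyperplane has that property does
not change if the plotted points are replaced by their upper envelope $s$, or
by the concave hull of $s$.

\subsection{Contents of This Paper}

Section 2 gives the hypotheses and definitions. Section 3 proves the
relationships between $\E^u$ and $\E_\beta$, and Section 4 compares them with
thermodynamic equivalence. These two sections cover the main results of
\cite{EHT}, namely Theorems 4.4, 4.6, 4.8, and 4.9 there, together with the
accompanying Lemma 4.1, Remark 4.2, Proposition 4.5, and Corollary 4.7.
Section 5 treats mixed ensembles. No result of \cite{EHT} is used.

\section{Ensembles and Equilibrium Macrostates}

Only the following features of a model will matter.

\begin{hyp}\label{hyp}
\mbox{}
\begin{itemize}
\item {\bf Macrostates.} $\X$ is a Polish space.
\item {\bf Rate function.} $I:\X\to[0,\infty]$ has compact level sets, and
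$\inf I=0$.
\item {\bf Conserved quantities.} $\tH:\X\to\R^\sigma$ is bounded and
continuous.
\end{itemize}
\end{hyp}

These conditions hold for every model in \cite{EHT}. There $I$ governs a large
deviation principle for random macrostates $Y_n$, which forces $\inf I=0$,
and $\tH(Y_n)$ approximates the interaction functions uniformly.

The microcanonical entropy, the canonical free energy, and the concave hull
of the entropy are
\begin{align}
s(u)&\doteq\sup\{-I(x):\tH(x)=u\}, \label{eqn:s}\\
\varphi(\beta)&\doteq\inf_{x\in\X}\{I(x)+\lan\beta,\tH(x)\ran\},
\label{eqn:phi}\\
s^{**}(u)&\doteq\inf_{\beta\in\R^\sigma}\{\lan\beta,u\ran-\varphi(\beta)\},
\label{eqn:hull}
\end{align}
with $\sup\emptyset=-\infty$. Write $\dom f\doteq\{f>-\infty\}$. Then
$s\le0$, $\dom s\ne\emptyset$, and $\varphi$ is finite. Being an infimum of
affine functions, $s^{**}$ is concave. One calls $s$ \emph{concave at}
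$u\in\dom s$ if $s(u)=s^{**}(u)$.

For $u\in\dom s$ and $\beta\in\R^\sigma$ the sets of equilibrium macrostates
are
\[
\E^u\doteq\{x:\tH(x)=u,\ -I(x)=s(u)\},\qquad
\E_\beta\doteq\{x: x \text{ minimizes } I+\lan\beta,\tH\ran\}.
\]
Note that $I$ is finite on both. These are the sets compared in
\cite[\S4]{EHT}. The large deviation principles of that paper explain their
probabilistic meaning, but are not needed for the comparison.

The ensembles are \emph{equivalent} at $u$ if $\E^u\subset\E_\beta$ for some
$\beta$. The equivalence is \emph{full} if $\E^u=\E_\beta$ and \emph{partial}
if the inclusion is proper. They are \emph{nonequivalent} at $u$ if
$\E^u\cap\E_\beta=\emptyset$ for every $\beta$.

The topology of $\X$ enters only through the next lemma.

\begin{lemma}\label{lem:compact}
The set $\E^u$ is nonempty for $u\in\dom s$. The sets $\{s\ge-M\}$,
$M<\infty$, are compact; in particular, $s$ is upper semicontinuous.
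\end{lemma}

\begin{proof}
The lower semicontinuous function $I$ attains its minimum on the nonempty
compact set $\{I\le1-s(u)\}\cap\tH^{-1}(u)$, so $\E^u\neq\emptyset$. It
follows that $\{s\ge-M\}=\tH(\{I\le M\})$, which is compact.
\end{proof}

\section{Equivalence and Nonequivalence of Ensembles}

Hypotheses \ref{hyp} are in force from now on. For $f=s$ or $f=s^{**}$ let
\[
\partial f(u)\doteq\{\beta\in\R^\sigma:
f(w)\le f(u)+\lan\beta,w-u\ran\text{ for all }w\},
\]
and let $\dom\partial f$ be the set of $u$ with $\partial f(u)\ne\emptyset$.
As in \cite{EHT}, put
\[
C\doteq\dom\partial s,\qquad \Gamma\doteq\{u:s(u)=s^{**}(u)\},
\]
and let $T\subset C$ consist of those $u$ for which some $\beta$ satisfies
\begin{equation}\label{eqn:strict}
s(w)<s(u)+\lan\beta,w-u\ran\quad\text{for all }w\ne u.
\end{equation}
Since $\dom s\neq\emptyset$, we have $C\subset\dom s$.

Our starting point is that $-I$, $s$, and $s^{**}$ are bounded above by the
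same affine functions of the conserved quantities.

\begin{lemma}\label{lem:major}
The function $s^{**}$ is the infimum of the affine majorants of $s$, and for
every affine $\ell:\R^\sigma\to\R$
\begin{equation}\label{eqn:major}
-I\le\ell\circ\tH
\quad\Longleftrightarrow\quad s\le\ell
\quad\Longleftrightarrow\quad s^{**}\le\ell .
\end{equation}
\end{lemma}

\begin{proof}
The first equivalence restates \eqref{eqn:s}. For $\ell=\lan\beta,\cdot\ran-c$
the leftmost inequality reads $c\le\varphi(\beta)$. Hence \eqref{eqn:hull} is
the infimum of the affine majorants of $s$, which gives $s\le s^{**}$ and the
second equivalence.
\end{proof}

We apply the lemma to the hyperplane through a given macrostate.

\begin{prop}\label{prop:test}
Let $I(x)<\infty$, $u\doteq\tH(x)$, and $\beta\in\R^\sigma$. The following
are equivalent.
\begin{enumerate}
\item[\rm(i)] $x\in\E_\beta$.
\item[\rm(ii)] $x\in\E^u$ and $\beta\in\partial s(u)$.
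\item[\rm(iii)] $x\in\E^u$, $s(u)=s^{**}(u)$, and
$\beta\in\partial s^{**}(u)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\ell(w)\doteq-I(x)+\lan\beta,w-u\ran$. By definition, (i) says that
$-I\le\ell\circ\tH$. Because
\[
\ell(u)=-I(x)\le s(u)\le s^{**}(u),
\]
(ii) says that $s\le\ell$, and (iii) says that $s^{**}\le\ell$. Now use
\eqref{eqn:major}.
\end{proof}

The main theorem is this proposition restated in terms of sets.

\begin{thm}[Ellis--Haven--Turkington]\label{thm:main}
Under Hypotheses {\rm\ref{hyp}}, let $\beta\in\R^\sigma$ and $u\in\dom s$.

{\rm(a)} $\tH(\E_\beta)\subset\dom s$, and $\E_\beta$ is the disjoint union
of the nonempty sets $\E^w$, $w\in\tH(\E_\beta)$. In particular, if
$\E_\beta=\{x\}$, then $\E^{\tH(x)}=\{x\}$.

{\rm(b)} $\E^u\subset\E_\beta$ if $\beta\in\partial s(u)$, and
$\E^u\cap\E_\beta=\emptyset$ otherwise. Thus the ensembles are equivalent at
$u$ if and only if $u\in C$, and nonequivalent if and only if $u\notin C$.

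{\rm(c)} $\E^u=\E_\beta$ if and only if \eqref{eqn:strict} holds. Thus full
equivalence holds at $u$ if and only if $u\in T$. If $u\in C\setminus T$, then
$\E^u\subsetneq\E_\beta$ for every $\beta\in\partial s(u)$.

{\rm(d)} $\partial s(u)=\partial s^{**}(u)$ if $s$ is concave at $u$, and
$\partial s(u)=\emptyset$ otherwise. Thus
$C=\Gamma\cap\dom\partial s^{**}$, and for $u\in C$ one may write
$\partial s^{**}(u)$ for $\partial s(u)$ in {\rm(b)} and {\rm(c)}. If $s$ is
not concave at $u$, the ensembles are nonequivalent at $u$.
\end{thm}

\begin{proof}
Let $U_\beta\doteq\{w:\beta\in\partial s(w)\}\subset\dom s$. This is the set
of minimizers of $\lan\beta,\cdot\ran-s$. The equivalence of (i) and (ii)
states that
\begin{equation}\label{eqn:union}
\E_\beta=\bigcup_{w\in U_\beta}\E^w .
\end{equation}
For $w\in\dom s$ the set $\E^w$ is nonempty and $\tH=w$ on it. Hence
$\tH(\E_\beta)=U_\beta$, and (a) and (b) follow. For the same reason
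$\E^u=\E_\beta$ if and only if $U_\beta=\{u\}$. This means that $u$ is the
only minimizer of $\lan\beta,\cdot\ran-s$, which is \eqref{eqn:strict}, so (c)
holds.

The first sentence of (d) is the equivalence of (ii) and (iii) for any one
$x\in\E^u$. The rest follows, since both $C$ and
$\Gamma\cap\dom\partial s^{**}$ lie in $\dom s$.
\end{proof}

\section{Thermodynamic Equivalence of Ensembles}

The ensembles are \emph{thermodynamically equivalent} if $s$ is a concave
function on $\R^\sigma$. To compare this notion with Theorem \ref{thm:main}
we need two ways of producing affine majorants. Both conclusions are standard
\cite[Thms.~23.4 and 12.2]{Roc}; we prove them so that the argument is
complete. Let $\ri(\dom s)$ be the interior of $\dom s$ relative to its
affine hull.

\begin{lemma}\label{lem:support}
{\rm(a)} If $u\in\ri(\dom s)$ and $s(u)=s^{**}(u)$, then $u\in C$.

{\rm(b)} If $s$ is concave on $\R^\sigma$, then $s=s^{**}$.
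\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:major} there are majorants $c_k+\lan\beta_k,\cdot-u\ran$
of $s$ with $c_k\to s(u)$. Let $V$ be the linear span of $\dom s-u$.
Projecting $\beta_k$ orthogonally onto $V$ does not change the majorant on
$\dom s$, so we may assume that $\beta_k\in V$. Choose a basis $\{e_i\}$ of
$V$ with $u\pm e_i\in\dom s$. The inequalities
$-\infty<s(u\pm e_i)\le c_k\pm\lan\beta_k,e_i\ran$ show that the sequence
$\beta_k$ is bounded. Any limit point of it lies in $\partial s(u)$.

(b) It suffices to show that $s^{**}(u)\le s(u)$ when $s^{**}(u)>-\infty$. By
Lemma \ref{lem:compact}, for each $k\ge1$ the function $s(w)-k|w-u|^2$ attains
its maximum at some $w_k\in\dom s$. For $w\in\dom s$ and $0<t<1$, concavity
and maximality give
\begin{align*}
t\,[s(w)-s(w_k)]&\le s(w_k+t(w-w_k))-s(w_k)\\
&\le2kt\lan w_k-u,w-w_k\ran+kt^2|w-w_k|^2 .
\end{align*}
Dividing by $t$ and letting $t\to0$, we find that
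$s(w_k)+2k\lan w_k-u,\cdot-w_k\ran$ majorizes $s$. By \eqref{eqn:major} it
majorizes $s^{**}$, so
\[
s^{**}(u)\le s(w_k)-2k|w_k-u|^2 .
\]
Since $s\le0$, this forces $w_k\to u$. Upper semicontinuity now gives
$s^{**}(u)\le\limsup_k s(w_k)\le s(u)$.
\end{proof}

Part (a) of the next theorem is the local form of the concavity criterion.
The other parts are its global form, as stated in \cite[Thm.~4.9]{EHT}.

\begin{thm}[Ellis--Haven--Turkington]\label{thm:thermo}
Assume Hypotheses {\rm\ref{hyp}}.

{\rm(a)} The ensembles are equivalent at $u\in\ri(\dom s)$ if and only if $s$
is concave at $u$.

{\rm(b)} If $s$ is concave on $\R^\sigma$, then $\E^u\subset\E_\beta$ whenever
$u\in\dom\partial s$ and $\beta\in\partial s(u)$. Moreover,
$\ri(\dom s)\subset\dom\partial s=\dom\partial s^{**}$.

{\rm(c)} If $\dom s=\dom s^{**}$ and the ensembles are equivalent at every
$u\in\dom s$, then $s$ is concave on $\R^\sigma$.

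{\rm(d)} If $\dom s=\dom s^{**}=\dom\partial s^{**}$, then $s$ is concave on
$\R^\sigma$ if and only if the ensembles are equivalent at every
$u\in\dom s$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, equivalence holds exactly on $C$, and
$C\subset\Gamma$. With Lemma \ref{lem:support}(a) this proves (a). Part (b)
follows from Theorem \ref{thm:main}(b) and Lemma \ref{lem:support}. In (c)
we have $\dom s^{**}=\dom s\subset\Gamma$, so $s$ equals the concave function
$s^{**}$. Part (d) combines (b) and (c).
\end{proof}

\begin{remark}
The exception for boundary points is unavoidable. For the mean of fair coin
tosses, $\X=[0,1]$, $\tH(x)=x$, and $I(x)=x\log(2x)+(1-x)\log(2-2x)$. The
entropy is concave but has infinite slope at $0$, so the ensembles are
nonequivalent there.
\end{remark}

\section{Mixed Ensembles}

Split $\tH=(\tH^1,\tH^2)$, with values in $\R^\tau\times\R^{\sigma-\tau}$, and
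split $u$ and $\beta$ accordingly. A mixed ensemble treats $\tH^1$
canonically and $\tH^2$ microcanonically. Suppose that $I$ is finite somewhere
on $\{\tH^2=u^2\}$. The equilibrium set $\E_{\beta^1}^{u^2}$ then consists of
the minimizers of $I+\lan\beta^1,\tH^1\ran$ subject to $\tH^2=u^2$.

As in \cite[\S5]{EHT}, a change of rate function reduces this case to the
pure one. Let $I_{\beta^1}$ be $I+\lan\beta^1,\tH^1\ran$ minus its infimum.
Let $I^{u^2}$ be $I-\inf\{I(y):\tH^2(y)=u^2\}$ on $\{\tH^2=u^2\}$, and
$\infty$ elsewhere. Denote by $s_{\beta^1}$ and $s^{u^2}$ the entropies
\eqref{eqn:s} of the pairs $(I_{\beta^1},\tH^2)$ and $(I^{u^2},\tH^1)$.

\begin{cor}
Theorems {\rm\ref{thm:main}} and {\rm\ref{thm:thermo}} remain true when
$(\tH,s,\E^u,\E_\beta)$ is replaced by either of the following.

{\rm(a)} $(\tH^2,\,s_{\beta^1},\,\E_{\beta^1}^{u^2},\,\E_{\beta^1,\beta^2})$,
with $\beta^1$ fixed.

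{\rm(b)} $(\tH^1,\,s^{u^2},\,\E^{u^1,u^2},\,\E_{\beta^1}^{u^2})$, with $u^2$
fixed.
\end{cor}

\begin{proof}
Both $I_{\beta^1}$ and $I^{u^2}$ have infimum $0$, and their level sets are
closed subsets of level sets of $I$. So the pairs $(I_{\beta^1},\tH^2)$ and
$(I^{u^2},\tH^1)$ satisfy Hypotheses \ref{hyp}. Their microcanonical and
canonical equilibrium sets are, by definition, those listed in (a) and (b).
\end{proof}

\end{document}
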